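\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\ZB}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\title[Toda's theorem for the complex counting hierarchy]{A complex analogue of Toda's theorem for the entire counting hierarchy}
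\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Toda's theorem places the polynomial hierarchy inside $\mathbf{P}^{\#\mathbf{P}}$. Basu proved a counterpart for Blum-Shub-Smale machines over $\C$, in which the oracle returns Poincar\'e polynomials and the hierarchy is restricted to closed conditions on projective spaces. We show that the same oracle decides the entire \emph{counting} hierarchy over $\C$, obtained by nesting any fixed number of oracles that count complex solutions. No compactness is assumed. A single query suffices, and only one bit of the answer is used: the parity of the second Betti number of an affine algebraic set. We also consider Basu's question whether the Euler characteristic can replace the Poincar\'e polynomial. When machines may evaluate polynomials given as black boxes, our theorem remains true, while for a suitable black box the Euler characteristic fails to decide even the second level of the polynomial hierarchy.
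\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{History and Background}
Toda \cite{Toda} proved that $\mathbf{PH}\subset\mathbf{P}^{\#\mathbf{P}}$: one level of counting can replace any fixed number of quantifier alternations. B\"urgisser and Cucker \cite{BC} asked for analogues in the Blum-Shub-Smale model \cite{BCSS}. Basu and Zell \cite{BZ} gave one over the reals, interpreting counting as the computation of Betti numbers. Basu then treated the complex case.

\begin{theorem}[Basu \cite{Basu}]\label{the:basu}
$\mathbf{PH}^c_\C\subset\mathbf{P}_\C^{\#\mathbf{P}^\dagger_\C}$.
\end{theorem}

Here $\mathbf{PH}^c_\C$ is the compact fragment of the polynomial hierarchy. Its quantifiers range over projective spaces, and its quantifier-free formulas define closed sets. Basu asked whether compactness can be dropped, and whether an oracle for the Euler characteristic would suffice.

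In this paper we replace the left-hand side by a class which allows arbitrary quantifiers and also nested counting. The corresponding discrete statement would collapse the counting hierarchy to $\mathbf{P}^{\#\mathbf{P}}$, and is not expected to hold. We also give a negative answer to the second question in the black box setting.

\subsection{Recent Work}
Basu and Patel \cite{BP} extended Theorem \ref{the:basu} to arbitrary characteristic, keeping the compactness hypothesis. B\"urgisser, Cucker and Lotz \cite{BCL} showed that computing Euler characteristics of complex varieties is polynomial time equivalent to counting solutions. B\"urgisser \cite{Bu} recently related Hilbert's Nullstellensatz to the permanent, and raised again the question of a Toda-type theorem over $\C$.

More is known for integer inputs in the Turing model. There, computing Betti numbers of complex varieties is $\mathbf{PSPACE}$-hard \cite{Sch}. The Nullstellensatz \cite{AGS} and real sentences with boundedly many alternations \cite{Mei} (see also \cite{OAI}) lie in the discrete counting hierarchy. These results concern bit strings and do not give reductions for arbitrary complex inputs.

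\subsection{Definitions of complexity classes}
All machines are Blum-Shub-Smale machines over $\C$. The classes $\mathbf{P}_\C$, $\mathbf{\Sigma}_{\C,\omega}$, $\mathbf{\Pi}_{\C,\omega}$ and $\mathbf{PH}_\C$ have their usual meaning \cite{BCSS,Basu}. Homology is singular homology, with rational coefficients unless stated otherwise, and $b_i(S)=\dim\HH_i(S)$. As in \cite{Basu}, the class $\#\mathbf{P}^\dagger_\C$ consists of the functions $x\mapsto\sum_i b_i(S_x)T^i$, where the $S_x$ are the fibers of a sequence of constructible subsets of products of projective spaces with membership in $\mathbf{P}_\C$.

\begin{definition}[Complex counting hierarchy]
For a class $\mathcal{C}$ of languages, $\#\cdot\mathcal{C}$ consists of the functions
\[
x\in\C^n\longmapsto\mathrm{card}\{y\in\C^{k(n)}\mid(x,y)\in L\}\in\mathbb{N}\cup\{\infty\},
\]
with $L\in\mathcal{C}$ and $k$ a polynomial. Thus $\#\cdot\mathbf{P}_\C$ is the class $\#\mathbf{P}_\C$ of \cite{BC}. Put
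\[
\mathbf{C}_0=\mathbf{P}_\C,\qquad\mathbf{C}_{\omega+1}=\mathbf{P}_\C^{\#\cdot\mathbf{C}_\omega},\qquad\mathbf{CH}_\C=\bigcup_{\omega\ge0}\mathbf{C}_\omega.
\]
Oracle answers are written in binary, and their length counts towards the running time.
\end{definition}

Counting detects emptiness, so $\mathbf{\Sigma}_{\C,\omega}\subset\mathbf{C}_\omega$. We will work with an operation more general than counting, borrowed from finite model theory \cite{DGHL}.

\begin{definition}[Rank formulas]
For a finite relation $R\subset\C^k\times\C^l$, let $\rk\,R$ be the rank over $\Q$ of the $0/1$ matrix with support $R$. For infinite $R$ put $\rk\,R=0$.

A \emph{rank formula} of depth $0$ is a quantifier-free formula whose polynomials are given by division-free circuits with complex constants. If $\Phi,\Psi$ have depth at most $\omega$ and $\Y,\ZB$ are blocks of variables, then
\[
\neg\Phi,\qquad\Phi\wedge\Psi,\qquad(\exists\Y)\Phi,\qquad\rk_{\Y,\ZB}\Phi=\rk_{\Y,\ZB}\Psi
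\]
have depth at most $\omega+1$. The last formula binds $\Y$ and $\ZB$. It compares the ranks of the two relations between $\Y$ and $\ZB$ obtained by fixing the other variables.
\end{definition}

\section{Statements of the main theorems}

\begin{theorem}[Toda's theorem for the complex counting hierarchy]\label{the:main}
\[
\mathbf{PH}_\C\subset\mathbf{CH}_\C\subset\mathbf{P}_\C^{\#\mathbf{P}^\dagger_\C}.
\]
One oracle call suffices, and only the parity of the coefficient of $T^2$ in the answer is used.
\end{theorem}

This follows from a more precise reduction.

\begin{theorem}\label{the:reduction}
For every $\omega$, there is a deterministic polynomial time machine which transforms a rank sentence $\Phi$ of depth at most $\omega$ into equations of degree at most two, defining an affine algebraic set $S$, such that
\[
\Phi\text{ is true}\iff b_2(S)\text{ is odd}.
\]
\end{theorem}

For the last result, a \emph{polynomial oracle} is a sequence $\cO=(\cO_n)_{n\ge3}$, where $\cO_n=(A_n,B_n,G_n)$ is a triple of monic univariate polynomials of degrees $2^{3n},2^{6n},2^{7n}$. Relative to $\cO$, every machine may evaluate $\cO_n$ at a point in $n$ steps. This includes the machines which define the sets submitted to other oracles. The model is in the spirit of algebrization \cite{AW}. An \emph{Euler oracle} returns the additive Euler characteristic $\chi(S_x)$ in place of the Poincar\'e polynomial.

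\begin{theorem}\label{the:euler}
Theorem \ref{the:main} holds relative to every polynomial oracle. Relative to some polynomial oracle, there is a language in $\mathbf{\Pi}_{\C,2}$ which no polynomial time machine with an Euler oracle decides.
\end{theorem}

\begin{remark}
We do not settle the unrelativized question about the Euler characteristic. A negative answer would imply $\mathbf{P}_\C\ne\mathbf{NP}_\C$. By Theorem \ref{the:euler}, a positive answer needs an argument which fails for black box polynomials.
\end{remark}

\subsection{Outline of the main ideas and contributions}
The proof in \cite{Basu} uses fibered joins, which need a compact covering property. We take a different route, in three steps.

First, we show that the variables of a rank sentence can be restricted to certain finite sets. We cannot test membership in these sets, but they are the limits, as $t\to0$, of the solutions of explicit systems depending on a parameter $t$.

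Second, we express the sentence by one system of linear equations over $\Q$, whose unknowns are indexed by branches of these solutions.

Third, we represent the unknowns by loops in an algebraic set. The main difficulty is an equation with exponentially many terms. It is represented by a curve, on which the loops around exponentially many punctures add up to the loop at infinity. Localizing at $t=0$ raises the homological degree by one, which leads to $b_2$.

Sections \ref{sec:alg} and \ref{sec:top} contain the algebraic and topological ingredients. The theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:future} lists open problems.

\section{Algebraic Ingredients}\label{sec:alg}

We write $\PP_N=(\PP^1_\C)^N$, and $|\cdot|$ for the maximum norm. Fix a list $\mathbf{a}$ of $p$ complex constants which includes $0$ and $1$.

\subsection{The cost of a variety}
The \emph{basic equations} are
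\[
w_i=a\quad(a\in\mathbf{a}),\qquad w_i=w_j,\qquad w_i+w_j=w_k,\qquad w_iw_j=w_k.
\]
Substituting $w_i=W_i/W_i'$ and clearing denominators gives multi-homogeneous forms of degree at most $3$. These and the $W_i'$ are the \emph{basic forms}. Their zero sets in $\PP_N$ are the \emph{basic hypersurfaces}.

\begin{definition}
A \emph{cut} of an irreducible closed set $Z\subset\PP_N$ is an irreducible component of $Z\cap H$, where $H$ is a basic hypersurface not containing $Z$. A set obtained from $\PP_N$ by successive cuts is \emph{accessible}. The \emph{cost} $c(W)$ of an irreducible closed set $W\subset\PP_k$ is the least $N$ such that $W$ is a coordinate projection of an accessible subset of $\PP_N$. A set is \emph{$s$-simple} if it is a finite Boolean combination of irreducible closed sets of cost at most $s$.
\end{definition}

A cut lowers the dimension by exactly one. Cutting one component at a time is the idea behind the St\"uckrad-Vogel intersection algorithm \cite{FOV}.

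\begin{lemma}\label{lem:cost}
\begin{enumerate}
\item Cuts and coordinate projections do not increase cost, and $c(W\times W')\le c(W)+c(W')$. The closure of the graph of a map computed by a circuit of size $\ell$, with constants in $\mathbf{a}$, has cost $O(\ell)$.
\item Let $\pi:Y\to\PP_k$ be a finite morphism with $Y$ irreducible, and let $V\subset\PP_k$ be irreducible and closed. Every component $Y'$ of $\pi^{-1}(V)$ satisfies $c(\pi Y')\le c(\pi Y)+c(V)$.
\item At most $2^{(N+p)^{O(1)}}$ subvarieties of $\PP_k$ have cost at most $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Basic hypersurfaces pull back to basic hypersurfaces under coordinate projections. Hence a cut of a projection of $Z$ is the projection of a cut of $Z$. For a product, perform the cuts in the two factors in turn. For a circuit, use one coordinate and one cut for each gate.

(2) Identify $\pi^{-1}(V)$ with the subset of $Y\times V$ given by the $k$ equations $\pi(y)_i=v_i$. Start from $Y\times V$. As long as one of these equations does not hold identically, impose it and pass to a component containing $Y'$. This ends at $Y'$, and each step lowers the dimension by one. The finite map $\pi\times\mathrm{id}$ preserves dimensions, so it takes this chain to a chain of cuts of $\pi Y\times V$. Now apply (1).

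(3) There are $(N+p)^{O(N)}$ choices of a sequence of at most $N$ basic hypersurfaces and a projection. In the Segre embedding $\PP_N$ has degree $N!$, and a proper intersection with a basic hypersurface multiplies the degree by at most $3$. Each choice therefore yields at most $3^NN!$ sets.
\end{proof}

\begin{notation}\label{not:strata}
Let $\cV$ be a finite family of irreducible closed subsets of $\PP_k$ of cost at most $s$. Let $\pi:Y_0\to\PP_k$ be finite, with $Y_0$ irreducible. We denote by $\cY$ the smallest family which contains $Y_0$ and, with each member $Y$, the components of $Y\cap\pi^{-1}(V)$ for all $V\in\cV$. It is finite. Each member is reached in at most $k$ proper steps, so Lemma \ref{lem:cost}(2) gives
\begin{equation}\label{eq:cost}
c(\pi Y)\le c(\pi Y_0)+ks\qquad(Y\in\cY).
\end{equation}
Let $Y^\circ$ be $Y$ minus all those $\pi^{-1}(V)$ which do not contain $Y$. Then $Y\setminus Y^\circ$ is a union of smaller members, so the sets $Y^\circ$ cover $Y_0$. The preimage of any Boolean combination of members of $\cV$ is a union of sets $Y^\circ$.
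\end{notation}

\subsection{Fibers of simple sets}
Call two subsets of $\PP_m$ \emph{alike} if both are infinite, or if both are finite and there is a bijection $y\mapsto\bar y$ between them such that $y_l=y'_l\iff\bar y_l=\bar y'_l$ for all $y,y',l$. Alike sets are either both empty or both non-empty. Alike relations have the same rank.

\begin{proposition}\label{prop:fibers}
Let $A\subset\PP_k\times\PP_m$ be $s$-simple, with $s\ge k+m$. Then $\PP_k$ is a finite union of $7s^3$-simple sets, over each of which all fibers $A_x$ are alike.
\end{proposition}

\begin{proof}
Let $W\subset\PP_k$ be irreducible of finite cost. We find a proper closed subset $W'\subset W$, with components of cost at most $c(W)+6s^2$, such that the fibers over $W\setminus W'$ are alike. This suffices: start with $\PP_k$ and recurse on the components of $W'$. The depth is at most $k$, so all costs are at most $k+6ks^2\le7s^3$.

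Consider $A^{(2)}=\{(x,y,y')\mid y,y'\in A_x\}\subset\PP_{k+2m}$. Let $\cV$ consist of the two pullbacks of the varieties used to describe $A$, and of the hypersurfaces $y_l=y_l'$, $y_l=\infty$ and $y'_l=\infty$. All have cost at most $2s$. Let $\widetilde W$ be the normalization of $W$ in a finite extension of its function field. If the geometric generic fiber of $A$ over $W$ is finite, choose the extension so that all its points are rational. Apply Notation \ref{not:strata} to $Y_0=\widetilde W\times\PP_{2m}$. Let $W'$ be the union of the images in $W$ of those members of $\cY$ which do not dominate $W$. By \eqref{eq:cost}, these images have cost at most $c(W)+2m+2s(k+2m)\le c(W)+6s^2$.

Fix $w\in\widetilde W$ over a point $x\in W\setminus W'$. Only dominant members of $\cY$ meet the fiber over $w$. We claim that each of them satisfies
\begin{equation}\label{eq:dim}
\dim Y_w=\dim Y-\dim W.
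\end{equation}
The inequality $\ge$ holds because $Y\to\widetilde W$ is surjective. We prove $\le$ by induction on $\dim Y$. On a positive-dimensional component $C$ of $Y_w$, some coordinate is non-constant. It equals $\infty$ on an irreducible divisor of $C$. That divisor lies in a member of $\cY$ of dimension $\dim Y-1$, and the induction hypothesis gives the claim. Applying \eqref{eq:dim} also to the components of $Y\setminus Y^\circ$, we see that $Y^\circ_w$ is non-empty of dimension $\dim Y-\dim W$.

Consider the dominant members $Y$ for which $Y^\circ$ maps into $A^{(2)}$. If one of them has $\dim Y>\dim W$, then $A_x$ is infinite for every $x\in W\setminus W'$.

Otherwise the generic fiber of $A$ is a finite, possibly empty, set $\{y^1,\dots,y^r\}$. The members in question are then the closures $Y_{ij}$ of the graphs of the rational maps $(y^i,y^j)$ on $\widetilde W$. The fiber $(Y_{ij})_w$ is finite by \eqref{eq:dim}, and connected by Zariski's main theorem, so it is a point. The two projections of $Y_{ij}$ to $\widetilde W\times\PP_m$ agree with those of $Y_{ii}$ and $Y_{jj}$ respectively. Hence this point has the form $(\bar y^i,\bar y^j)$, with $\bar y^i$ depending only on $i$, and $A_x=\{\bar y^1,\dots,\bar y^r\}$. The point lies in $Y_{ij}^\circ$, so $\bar y^i_l=\bar y^j_l$ if and only if $y^i_l=y^j_l$. Thus the pattern of equalities in $A_x$ is independent of $x$.
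\end{proof}

The next lemma uses large integers as generic values, as in \cite{Koi}.

\begin{lemma}\label{lem:points}
A non-empty $s$-simple set $A\subset\PP_k$, with $k\le s$, contains a point of cost $(s+p)^{O(1)}$. If $A$ is finite, all its points have such a cost.
\end{lemma}

\begin{proof}
Apply Notation \ref{not:strata} to $Y_0=\PP_k$. Then $A$ is a union of sets $Y^\circ$ with $c(Y)\le k+ks$, which settles the finite case.

Otherwise take $Y^\circ\subset A$ with $\dim Y>0$, and a coordinate $y_l$ which is non-constant on $Y$. The sets $Y\cap\{y_l=\gamma\}$, $\gamma=0,1,2,\dots$, are disjoint, non-empty and of pure codimension one. If one of them misses $Y^\circ$, it contains a component of $Y\setminus Y^\circ$, and such components have cost at most $c(Y)+s$. By Lemma \ref{lem:cost}(3), some $\gamma$ with $(s+p)^{O(1)}$ bits gives a component $Y_1$ which meets $Y^\circ$. After adjoining $\gamma$ to $\mathbf{a}$, we have $c(Y_1)\le c(Y)$.

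Repeat with $Y_1$ and its open subset $Y_1\cap Y^\circ$. After at most $k$ rounds we have a point of $A$ of cost at most $k+ks$ relative to the enlarged list. Finally, build each new integer from $0$ and $1$ by a circuit in additional coordinates, and replace the equations $w_i=\gamma$ by equalities of coordinates.
\end{proof}

\subsection{Points of small cost as limits}
We now reach all points of small cost by a single system of equations. The perturbation by pure powers goes back to Canny \cite{Canny}.

\begin{proposition}\label{prop:test}
Given $\mathbf{a}$ and $n\le N$, one can construct in time $(N+p)^{O(1)}$ integers $m,N'\le(N+p)^{O(1)}$, and circuits for positive powers $\rho,\eps_0,\dots,\eps_m$ of a variable $t$ and for polynomials
\[
P_j(t,z)=\eps_0z_j^{d_j}+h_j(z)-\eps_j\qquad(1\le j\le m,\ z\in\C^m),
\]
with the following properties. The $d_j$ are pairwise coprime and greater than $4$, and $\deg h_j\le4$. There is a finite set $E\subset\PP_m$ of points of cost at most $N'$, whose projection to the first $n$ coordinates contains every point of $\C^n$ of cost at most $N$. Moreover, the sets
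\[
T_t=\{z\mid P_j(t,z)=0\text{ for all }j\},\qquad D_t=\{(\zeta,\lambda)\mid P_j(t,\zeta)=\lambda\text{ for all }j\}
\]
satisfy the following for all small $t>0$.
\begin{itemize}
\item[(a)] Each of $T_t$ and $E$ lies within distance $t$ of the other, in the maximum of the chordal metrics.
\item[(b)] The $m$ equations of $D_t$ have independent differentials along $D_t$.
\item[(c)] At every point of $D_t$ with $|\lambda|\le\rho$, we have $|\zeta|\le1/\rho$ and $\partial P/\partial z$ is invertible.
\item[(d)] Distinct $z,z'\in T_t$ satisfy $|z-z'|\ge\rho$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{The polynomials $h_j$.} Let $\mathcal{G}$ consist of the basic forms on $\PP_N$ and the polynomials $W_i-1$, $W_i'-1$. The variables $z$ are $W_1,\dots,W_N,W_1',\dots,W_N'$, followed by selectors $\sigma_{l,g}$ for $1\le l\le2N$ and $g\in\mathcal{G}$. Let $m$ be their number. Let $h_1,\dots,h_m$ be the polynomials $\sigma_{l,g}^2-\sigma_{l,g}$, followed by the $2N$ sums $\sum_g\sigma_{l,g}\,g$. Put $d_j=1+4j\,m!$. A prime dividing two of the $d_j$ would divide $4\,m!$, which is impossible.

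\emph{The set $E$.} For now treat the $\eps_j$ as independent variables. Let $E_{-1}\subset\PP_m\times\PP_{m+1}$ be the closure of $\{(z,\eps)\mid P=0\}$. This is the closure of a graph over the variables $(z,\eps_0)$. It is therefore irreducible of dimension $m+1$, and its cost has a polynomial bound $N'$. For $0\le j\le m$, let $E_j$ be the union of all cuts by $\{\eps_j=0\}$ of components of $E_{j-1}$. It has pure dimension $m-j$. So $E_m=E\times\{0\}$, where $E$ is a finite set of points of cost at most $N'$.

Let $y\in\C^n$ have cost at most $N$. After permuting coordinates and making further cuts, $y$ consists of the first $n$ coordinates of an accessible point of $\PP_N$. That point is reached by exactly $N$ cuts. We imitate them in the affine part of $E_{-1}$. The cut $\eps_0=0$ gives $\C^m$, on which $\eps_j=h_j$. The next cuts give the selectors any prescribed values in $\{0,1\}$, and so turn the last $2N$ polynomials $h_j$ into any prescribed members of $\mathcal{G}$. Let the first $N$ of them choose an affine chart containing the accessible point, with $W_i'=1$ for $i\le n$. Let the other $N$ reproduce its cuts. This yields a point of $E$ over $y$.

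\emph{Separated scales.} Write $\theta_1\gg\theta_2\gg\cdots$ for: all sufficiently small $\theta_1>0$, all sufficiently small $\theta_2>0$ depending on $\theta_1$, and so on. We show that (a)--(d) hold, with distance $\delta$ in (a), for
\begin{equation}\label{eq:scales}
\delta\gg\eps_m\gg\cdots\gg\eps_0\gg\rho.
\end{equation}
Note that such parameters avoid any given hypersurface.

If $\eps_0\ne0$, looking at the largest coordinate of $z$ shows that $z\mapsto P$ is proper, locally uniformly in $\eps$. So the fiber of $E_{-1}$ over $\eps$ is exactly the zero set of $P$ in $\C^m$.

Fix $(\eps_{j+1},\dots,\eps_m)$ outside a suitable hypersurface, so that the fiber $\Sigma$ of $E_j$ over it is finite. As $\eps_j\to0$ through non-zero values, the fiber of $E_{j-1}$ accumulates only at $\Sigma$, by the definition of $E_j$. Conversely, a point of $\Sigma$ lies on a component of $E_{j-1}$ not contained in $\{\eps_j=0\}$. This component has dimension $m-j+1$, so it contains an irreducible curve through the point on which $\eps_{j+1},\dots,\eps_m$ are constant. Since $\Sigma$ is finite, $\eps_j$ is non-constant on the curve, and so takes all small values near the point. Thus the fiber of $E_{j-1}$ converges to $\Sigma$. Applying this for $j=m,\dots,0$ gives (a).

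By Sard's theorem, for $\eps$ outside a constructible set of measure zero, (b) holds and all zeros of $P$ are simple. By properness, (c) and (d) then hold for small $\rho$.

\emph{One parameter.} The set $E$ is fixed and finite. Hence the conjunction of (a)--(d) is a Boolean combination of existential formulas over the reals in the parameters \eqref{eq:scales}. Each has $O(m)$ quantified variables, and its degrees have polynomially many bits. Eliminating one block of $k$ real variables from polynomials of degree at most $\Delta$ produces polynomials of degree $\Delta^{O(k)}$, whatever their number \cite[Theorem 14.16]{BPR}. So the conjunction depends only on the signs of finitely many polynomials of degree less than an explicit integer $M$ with polynomially many bits.

Under \eqref{eq:scales}, the sign of such a polynomial is that of the coefficient of its lexicographically dominant monomial. The same monomial dominates for small $t>0$ under the substitution
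\[
(\delta,\eps_m,\dots,\eps_0,\rho)=(t,t^M,\dots,t^{M^{m+1}},t^{M^{m+2}}).
\]
Repeated squaring gives the required circuits.
\end{proof}

\subsection{Linear systems on branches}\label{subsec:linear}
We call $P$ a \emph{test system}. The complex $t\ne0$ for which (b) fails, or $T_t$ has a multiple point, form a constructible set which misses an interval. This set is therefore finite. Hence, after a substitution $t=\tau^q$, the points of $T_t$ are given on a small punctured disc by disjoint holomorphic maps, meromorphic at $\tau=0$. We call them \emph{branches}. Estimates on the order of growth along a branch which hold for $\tau>0$ hold for all small complex $\tau$, up to constants.

Fix finitely many test systems, with sets of branches $U_1,U_2,\dots$. We use a common $q$, and the highest of their powers $\rho$. An \emph{index set} is a finite product of sets $U_i$; the empty product is a point.

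Let $g$ be a tuple of polynomials in $t^{\pm1}$ and the coordinates of $u\in U$, given by circuits. It is \emph{decisive} on the index set $U$ if $U=U^+\sqcup U^-$, where $|g|=O(|t|)$ along each $u\in U^+$, and $|g|$ is bounded away from $0$ along each $u\in U^-$.

\begin{definition}
A \emph{branch system} has finitely many unknowns, each a function from an index set to $\Q$, and constraints of the following kinds.
\begin{itemize}
\item[(L1)] $\alpha=\beta\circ\pi$, where $\pi$ selects, permutes or repeats factors.
\item[(L2)] $\alpha+\beta=\gamma$.
\item[(L3)] $\alpha(u)=\sum_{v\in U_i}\beta(u,v)$ for all $u$.
\item[(L4)] $\alpha$ vanishes on a specified one of the sets $U^+,U^-$ of a decisive tuple.
\end{itemize}
\end{definition}

By introducing copies, we may assume that the unknowns in each constraint are distinct. The condition $\alpha=0$ is the case $g=0$ of (L4).

\section{Topological Ingredients}\label{sec:top}

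\subsection{The curves of a test system}
Fix a test system, put $d=\prod_jd_j$, and identify $T_t$ with $D_t\cap\{\lambda=0\}$.

\begin{lemma}\label{lem:curve}
For small $t\ne0$, the smooth completion $\bar D_t$ of $D_t$ is connected and has a single point $\infty$ outside $D_t$. There $\lambda$ has a pole of order $d$, and $\zeta_j$ has a pole of order $d/d_j$.
\end{lemma}

\begin{proof}
The map $\lambda:D_t\to\C$ is proper, and its degree is $\mathrm{card}\,T_t\le d$. Consider a point at infinity, where $\lambda$ has a pole of order $e$. If $\zeta_j$ has the largest pole order $o$ there, then $P_j=\lambda$ gives $e=d_jo>4o$. So every $h_l(\zeta)$ has pole order less than $e$, and every $\zeta_l^{d_l}$ has pole order exactly $e$. Thus $d$ divides $e$. Hence $e=d$, and there is only one point at infinity. Every component has a point at infinity, so the curve is connected.
\end{proof}

Let $\mathcal{D}$ be the family of the curves $\bar D_t$ over a small punctured $\tau$-disc. The branches and $\infty$ are disjoint sections of it. The next lemma will ensure that the monodromy of this family creates no unwanted relations among loops.

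\begin{lemma}\label{lem:zariski}
There are an integer $e\ge1$ and, for each branch $v$, a continuous function $F_v:\mathcal{D}\setminus(v\cup\infty)\to\C^*$ with the following property. The function $F_v/\lambda^{ed}$ extends across $v$, and $F_v/\lambda^e$ extends across $\infty$, continuously and without zeros.
\end{lemma}

\begin{proof}
The family is algebraic. By resolution of singularities, it extends to a smooth surface $\mathcal{S}$, projective over the whole disc, with connected fibers. Let $C_1,\dots,C_r$ be the components of the central fiber. By Zariski's lemma \cite[III.8.2]{BHPV}, the kernel of the intersection form on $\bigoplus\Q C_j$ is spanned by the whole fiber.

The divisor $\bar v-\overline{\infty}$ has degree zero on the fiber. So there is a rational combination $V$ of the $C_j$ such that $\bar v-\overline{\infty}+V$ has degree zero on every $C_j$. Choose $e$ so that $edV$ is integral for every $v$.

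For a small disc, $\mathcal{S}$ deformation retracts onto the central fiber. A class in $\HH^2(\mathcal{S},\Z)$ is therefore determined by its degrees on the $C_j$. Hence the line bundle of the divisor $ed(\bar v-\overline{\infty}+V)$ is topologically trivial. Let $F_v$ be its canonical meromorphic section divided by a continuous nowhere vanishing section. The claims follow, since $\lambda$ has a simple zero along $v$ and a pole of order $d$ along $\infty$.
\end{proof}

\subsection{Testing a loop with the second Betti number}
Let $X\subset\C^*\times\C^M$ be an algebraic set with coordinates $(t,\xi)$, given by circuits in $t^{\pm1}$ and $\xi$. Put $H=\{0\}\times\C^M$ and $\bar X=X\cup H$. Equations for $\bar X$ are obtained by clearing denominators gate by gate and multiplying by $t$. Let $\iota:\C^2\to\bar X$ be a polynomial map whose $t$-coordinate at $(a,b)$ is $ab$. For $t>0$, let $\ell_t$ be the image of the circle $\{(a,\bar a)\mid|a|^2=t\}$.

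\begin{lemma}\label{lem:loop}
From circuits for $X$ and $\iota$, one can construct in polynomial time circuits defining an affine algebraic set $S$ with the following properties.
\begin{enumerate}
\item Suppose there is $R$ such that, for all small $t_0>0$, the loop $\ell_{t_0}$ is null-homologous in $X\cap\{t=t_0,\ |\xi|\le R\}$. Then $b_2(S)$ is odd.
\item Suppose there is a neighborhood $\mathcal{N}$ of $H$ such that, for all small $t_0>0$, the loop $\ell_{t_0}$ is non-zero in $\HH_1(X\cap\mathcal{N})$. Then $b_2(S)$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
For a polynomial map $f:A\to B$ between algebraic sets $A\subset\C^k$ and $B\subset\C^l$, put
\[
\Cone(f)=(\{0\}\times\C^k\times B)\cup(\C\times\mathrm{graph}(f))\cup(\{1\}\times\C^k\times\C^l).
\]
Let $s$ be the first coordinate. This set is defined by the equations of $B$ multiplied by $s-1$, and those of the graph multiplied by $s(s-1)$. Its open subset $\{\mathrm{Re}\,s<1\}$ is homotopy equivalent to $B$ by projection. The subset $\{\mathrm{Re}\,s>0\}$ is contractible, and their intersection is homotopy equivalent to $A$. So $\Cone(f)$ has the homology sequence of a mapping cone, naturally in commutative squares of polynomial maps.

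View $X$ and $(\C^*)^2$ as affine algebraic sets by adding inverse coordinates. Let $S_0$ and $S_1$ be the cones of the inclusions $(\C^*)^2\to\C^2$ and $X\to\bar X$. Let $S_2$ be the cone of the map $S_0\to S_1$ induced by $\iota$, and let $S$ be the disjoint union of $S_1$ and $S_2$. Since $\HH_1(S_0)=\HH_1(\C^2,(\C^*)^2)=0$, we have $b_2(S)=2b_2(S_1)-\kappa$, where $\kappa$ is the rank of
\[
\iota_*:\HH_2(\C^2,(\C^*)^2)\to\HH_2(\bar X,X).
\]

The source has a basis $\sigma,\sigma'$, represented by the discs $\{(a,\bar a)\mid|a|^2\le t_0\}$ and $\{(1,b)\mid|b|\le1\}$. The winding number of $t$ on the boundary is $0$ for $\iota_*\sigma$ and $1$ for $\iota_*\sigma'$. Hence $\kappa=1$ if $\iota_*\sigma=0$, and $\kappa=2$ otherwise.

In case (1), enlarge $R$ so that $|\xi|\le R$ on the image of the unit bidisc. Let $K=\{|t|\le t_0,\ |\xi|\le R\}$. Small sublevel sets of a non-negative continuous semi-algebraic function on a compact semi-algebraic set deformation retract onto its zero set. So for small $t_0$, the set $\bar X\cap K$ deformation retracts onto the polydisc $H\cap K$. The boundary map $\HH_2(\bar X\cap K,X\cap K)\to\HH_1(X\cap K)$ is then injective. It kills the image of the first disc, so $\iota_*\sigma=0$.

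In case (2), excision identifies $\HH_2(\bar X,X)$ with $\HH_2(\bar X\cap\mathcal{N},X\cap\mathcal{N})$. For small $t_0$, the boundary of $\iota_*\sigma$ is $\ell_{t_0}\ne0$.
\end{proof}

\subsection{Realizing a branch system by loops}

\begin{proposition}\label{prop:realize}
From a branch system with a distinguished unknown $\alpha_0$ on the one-point index set, one can construct in polynomial time circuits defining an affine algebraic set $S$, such that $b_2(S)$ is odd if and only if $\alpha_0=0$ in every solution.
\end{proposition}

\begin{proof}
\emph{Step 1: a diagram of algebraic sets.} All sets below lie over the $t$-line $\C^*$, and all maps preserve $t$. We describe them over a fixed $t$. A coordinate required to be non-zero is accompanied by its inverse, so the sets are closed. For an index set $U$, let $\Gamma_U$ be the corresponding product of sets $T_t$. To an unknown $\alpha$ on $U$ we assign $N_\alpha=\Gamma_U\times\C^*$, with last coordinate $\mu$. Each constraint contributes new sets and maps.

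For (L1), take a new copy of $N_\alpha$. Map it identically to $N_\alpha$, and by $\pi\times\mathrm{id}$ to $N_\beta$.

For (L2), take $\Gamma_U\times(\C^*)^2$. Map $N_\alpha,N_\beta,N_\gamma$ to it by sending $\mu$ to $(\mu,1)$, $(1,\mu)$, $(\mu,\mu)$ respectively.

For (L4), let $L$ be the set of $(u,x)$ with $u\in\Gamma_U$ and
\[
g=tx\quad\text{(for $U^+$)},\qquad\text{or}\qquad\textstyle\sum_jx_jg_j=1\quad\text{(for $U^-$)}.
\]
Take the projections $N_\alpha\leftarrow L\times\C^*\to L$. Over a branch $u$ where $\alpha$ is required to vanish, $x$ can be chosen bounded as $t\to0$. Over every other branch, $|x|\ge c_0/|t|$ for a constant $c_0>0$.

For (L3), use the test system of $U_i$ to define
\begin{align*}
D^\infty&=\{(w,\nu)\mid\nu^{d_j}P_j(t,w/\nu)=\nu^{d_j-1}\text{ for all }j\},\\
D^0&=\{(v,w,\lambda)\mid v\in T_t,\ (v+\lambda w,\lambda)\in D_t\}.
\end{align*}
The equations of $D^\infty$ are polynomials with small circuits, and they force $w=0$ when $\nu=0$. By Lemma \ref{lem:curve}, the map $(\zeta/\lambda,1/\lambda)$ is a homeomorphism $\bar D_t\setminus T_t\to D^\infty$, also in families. Take the maps
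\[
N_\alpha\to\Gamma_U\times D^\infty\times(\C^*)^2\leftarrow\Gamma_U\times T_t\times(D_t\setminus T_t)\to\Gamma_U\times D^0\times(\C^*)^2\leftarrow N_\beta.
\]
They preserve $u\in\Gamma_U$. From left to right they are
\begin{align*}
\mu&\mapsto(0,0;\ \mu^d,t),&(v,\zeta,\lambda)&\mapsto(\zeta/\lambda,1/\lambda;\ \lambda,1),\\
(v,\zeta,\lambda)&\mapsto(v,(\zeta-v)/\lambda,\lambda;\ \lambda,1),&(v,\mu)&\mapsto(v,0,0;\ \mu,t).
\end{align*}
Call the three new sets $A^\infty,A,A^0$, and the coordinates on $(\C^*)^2$ $\mu$ and $\mu'$.

\emph{Step 2: gluing.} We now have sets $X_k$, with coordinates $(t,\xi_k)$, at the vertices of a simple graph, and maps $f_{kl}:X_k\to X_l$ along its edges. Let $X$ be the set of all $(t,(s_k),(\xi_k))$ such that:
\begin{itemize}
\item $\sum s_k=1$, and the support of $s$ is a vertex or an edge;
\item $(t,\xi_k)\in X_k$ if $s_k\ne0$;
\item $(t,\xi_l)=f_{kl}(t,\xi_k)$ if $s_ks_l\ne0$.
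\end{itemize}
These conditions are polynomial equations, obtained by multiplying by the appropriate products of the $s_k$. Embed $X_k$ in $X$ by setting $s_k=1$, and the other $s_l$ and $\xi_l$ to zero. We need two facts.

First, a loop in $X_k$ is homotopic in $X$ to its image under $f_{kl}$. Indeed, move $\xi_l$ linearly to its prescribed value, then move $s$ along the edge, then move $\xi_k$ linearly to $0$. This keeps $t$ fixed and preserves bounds on the coordinates.

Second, classes $\theta_k\in\HH^1(X_k)$ with $f_{kl}^*\theta_l=\theta_k$ come from a class on $X$. Indeed, the open sets $\{\mathrm{Re}\,s_k>1/3\}$ cover $X$ and are homotopy equivalent to the $X_k$. They have no triple intersections, and the intersection belonging to an edge is homotopy equivalent to the source of its map. So the Mayer-Vietoris sequence applies. This argument works for any diagram of subspaces, also after the substitution $t=\tau^q$.

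Finally, rescale $X$ by multiplying every coordinate by $\rho^2$, except $t$ and the coordinates $x$ of (L4). Write $\xi$ for all the resulting coordinates other than $t$. The map $(a,b)\mapsto(t,\mu,\mu^{-1})=(ab,a,b/t)\in N_{\alpha_0}$ becomes polynomial after rescaling, and so extends to $\iota:\C^2\to\bar X$. Let $S$ be given by Lemma \ref{lem:loop}.

\emph{Step 3: suppose $\alpha_0=0$ in every solution.} Fix a small $t>0$, and let $e_\alpha(u)$ be the loop $|\mu|=1$ in $N_\alpha$ over $u$. We claim that the classes of these loops satisfy all the constraints in the first homology of the part $|\xi|\le R$ of the fiber, with $R$ independent of $t$. For this it suffices that, before rescaling, the $x$ stay bounded and all other coordinates are at most $2\rho^{-2}$ in absolute value.

For (L1) and (L2) the claim is immediate, using (c). For (L4), choose a bounded $x$. The loop $\{(u,x)\}\times\{|\mu|=1\}$ maps to $e_\alpha(u)$ on one side and to a point on the other.

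For (L3), property (c) shows that $D_t\cap\{|\lambda|\le\rho\}$ is a disjoint union of discs $\Delta_v$, $v\in T_t$, each with coordinate $\lambda$. Consider the loop $\{(u,v)\}\times\partial\Delta_v$ in $A$. The function $(\zeta-v)/\lambda$ is holomorphic on $\Delta_v$, and bounded by $2\rho^{-2}$ by the maximum principle. In $A^0$ we can thus contract the $D^0$-component of the loop to a point with $\lambda=0$. We then move $w$ to $0$, $|\mu|$ to $1$ and $\mu'$ to $t$. So the loop is homologous to $e_\beta(u,v)$.

In $A^\infty$, all these loops lie in $\Sigma\times\{|\mu|=\rho\}$, where $\Sigma$ is $\bar D_t$ minus the open discs. The surface $\Sigma$ is connected and contains $\infty$, and $|\zeta/\lambda|\le\rho^{-2}$ on it by the maximum principle. The sum of the circles $\partial\Delta_v$ bounds in $\Sigma$, and there are $d$ of them. By the K\"unneth formula, the sum of our loops is $d$ times the $\mu$-circle at $\infty$. That is the class of $e_\alpha(u)$, and the claim follows.

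Applying any linear form to the classes $e_\alpha(u)$ therefore gives a solution of the branch system. Hence $e_{\alpha_0}=0$. The loop $\ell_t$ is homotopic to $e_{\alpha_0}$ within the same bounds. By Lemma \ref{lem:loop}(1), $b_2(S)$ is odd.

\emph{Step 4: suppose some solution has $\alpha_0=1$.} Pull the diagram back to a small punctured $\tau$-disc. Each $\Gamma_U$ splits into its branches. From each $L$ and $L\times\C^*$, delete the parts over those branches on which the constraint does not require vanishing. We construct compatible classes on the remaining diagram. For a continuous function $F$ with values in $\C^*$, let $[F]\in\HH^1$ be its winding class.

On the part of $N_\alpha$ over $u$, take $\alpha(u)[\mu]$, and do the same on the copies used for (L1). For (L2), take $\alpha(u)[\mu]+\beta(u)[\mu']$. For (L4), take $0$. These choices are compatible because we have a solution.

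For (L3), fix $u$ and $v$, and use Lemma \ref{lem:zariski}. Over $u$, consider the functions
\[
(F_v/\lambda^e)\,\mu^e\ \text{ on }A^\infty,\qquad F_v\ \text{ on }A,\qquad(F_v/\lambda^{ed})\,\mu^{ed}\ \text{ on the part of $A^0$ over $v$},
\]
and $F_v$ on the parts of $A^0$ over $v'\ne v$. Here $A^0$ maps to $\mathcal{D}$ by $(v'+\lambda w,\lambda)$, and the image of the part over $v'$ avoids all branches other than $v'$. These functions are continuous, nowhere zero, and agree when pulled back to $A$. Modulo multiples of $[\tau]$, their classes pull back to $ed[\mu]$ on $N_\alpha$, to $ed[\mu]$ on $N_\beta$ over $(u,v)$, and to $0$ on $N_\beta$ over $(u,v')$.

Sum these classes over $v$, with weights $\beta(u,v)/(ed)$. Since $\alpha(u)=\sum_v\beta(u,v)$, we obtain the prescribed classes on $N_\alpha$ and $N_\beta$, up to a multiple of $[\tau]$ over each branch. The class $[\mu']$ pulls back to $0$ on $A$, and to $q[\tau]$ on $N_\alpha$ or $N_\beta$. Adding rational multiples of $[\mu']$ on the parts of $A^\infty$ and $A^0$ therefore removes the discrepancies.

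Let $\mathcal{N}=\{|t|<r,\ |t||\xi|^2<1\}$. On the deleted parts $|x|\ge c_0/|t|$. So for small $r$, the $q$-fold cover of $X\cap\mathcal{N}$ given by $t=\tau^q$ lies in the space glued from the remaining diagram. By Step 2, this cover carries a class with value $1$ on each of the $q$ lifts of $\ell_t$. The transfer of $\ell_t$ is thus non-zero, and hence $\ell_t\ne0$ in $\HH_1(X\cap\mathcal{N})$. By Lemma \ref{lem:loop}(2), $b_2(S)$ is even.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{The reduction}
The remaining step merges nested rank conditions into one linear system. For finite inputs, this idea appears in \cite{ABO,DGHKP}.

\begin{proposition}\label{prop:main}
For fixed $\omega$, a rank sentence $\Phi$ of depth at most $\omega$ can be transformed in polynomial time into a branch system with a distinguished unknown $\alpha_0$ on the one-point index set, such that $\Phi$ is true if and only if $\alpha_0=0$ in every solution.
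\end{proposition}

\begin{proof}
\emph{Normal form.} Let $\mathbf{a}$ consist of $0$, $1$ and the constants of $\Phi$. A quantifier-free formula is equivalent to an existentially quantified conjunction of basic equations, of polynomial size. To see this, use one variable for each gate. Encode the truth value $b$ of $f\ne0$ by $b=fw$ and $f(1-b)=0$, and evaluate the connectives arithmetically.

A constructible set $B\subset\C^k$ is infinite if and only if
\begin{equation}\label{eq:infinite}
(\forall w)(\exists y,y'\in B)\ \textstyle\bigvee_l(y_l+y'_l=w),
\end{equation}
because an infinite constructible subset of $\C$ is cofinite. By induction, Proposition \ref{prop:fibers} shows that rank formulas define constructible sets. We conjoin each relation under a rank operator with the statement that it is finite. At the price of a bounded increase in depth, we may thus assume that all such relations are finite, and that the innermost formulas are conjunctions of basic equations. By Proposition \ref{prop:fibers} again, every subformula defines an $s$-simple set, with $s$ polynomially bounded.

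\emph{Finite ranges.} Number the boundedly many blocks $\Y^1,\Y^2,\dots$ so that each is bound once and outer blocks come first. Let $n_i$ be the size of $\Y^i$. We choose $N_1\le N_2\le\cdots$ successively, and apply Proposition \ref{prop:test} to $n_i$ and $N_i$. This gives a set of branches $U_i$ and a bound $N_i'$. Write $y(v)$ for the first $n_i$ coordinates of $v\in U_i$. Let $\Omega_i\subset\C^{n_i}$ be the set of finite limits of the $y(v)$. By (a), $\Omega_i$ contains all points of cost at most $N_i$, and its points have cost at most $N_i'$.

Consider the quantifier or rank comparison whose first bound block is $\Y^i$. Give the enclosing blocks values in the sets $\Omega_j$. By Lemma \ref{lem:cost}, the sets to which the operator is applied are $(s+\sum_jn_j+\sum_{j<i}N_j')$-simple. Choose $N_i\ge n_i$ larger than the bound of Lemma \ref{lem:points} for such sets. Then an existential quantifier has a witness in $\Omega_i$ if it has one at all. A relation under a rank operator lies entirely in the product of the two corresponding sets $\Omega$. All the $N_i$ are polynomially bounded.

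\emph{Presentable maps.} Call a linear map $\Q^U\to\Q^{U'}$ \emph{presentable} if its graph is the projection of the solution space of a branch system to two of its unknowns. The maps in (L1) and (L3) are presentable. So are sums, differences and composites of presentable maps. We use three further constructions.
\begin{itemize}
\item If $M$ is presentable, so is $M\otimes\mathrm{id}$. Multiply every index set by the extra factor.
\item For a decisive tuple, multiplication by the indicator function of $U^+$ is presentable. Write the input as $\beta+\gamma$, with $\beta$ vanishing on $U^-$ and $\gamma$ on $U^+$, and output $\beta$.
\item If $M$ is symmetric and presentable, so is the orthogonal projection $\Pi(M)$ onto its kernel. Write the input as $\beta+M\gamma$, with $M\beta=0$, and output $\beta$.
\end{itemize}

For a subformula $\Psi$, let $U$ be the product of the $U_j$ over its enclosing blocks. Call $u\in U$ \emph{finite} if $y(u)$ has a finite limit. Put $[\Psi](u)=1$ if $u$ is finite and $\Psi$ holds at this limit, and $[\Psi](u)=0$ otherwise. We show by induction that the operator $M_\Psi$ of multiplication by $[\Psi]$ is presentable.

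Let $\Psi$ be a conjunction $f=0$, and take $g=(ty,f(y))$. If $u$ is finite, then $y=\lim y+O(|t|)$ by (a). So $|g|=O(|t|)$ when $[\Psi](u)=1$, and $|g|$ is bounded away from zero otherwise. If $u$ is not finite, then $|ty|$ is bounded away from zero, again by (a). Thus $g$ is decisive, and $M_\Psi$ is presentable. The equation $0=0$ gives the operator $M_{\mathrm{fin}}$ of multiplication by the indicator function of the finite tuples.

Next, $M_{\neg\Psi}=M_{\mathrm{fin}}-M_\Psi$ and $M_{\Psi\wedge\Psi'}=M_\Psi M_{\Psi'}$.

For $(\exists\Y^i)\Psi$, pull back to $U\times U_i$, apply $M_\Psi$, and sum over $U_i$. The result is the operator $M$ of multiplication by $\sum_v[\Psi](u,v)$. By the choice of $N_i$, the required operator is $\mathrm{id}-\Pi(M)$.

For a rank operator on $\Y^i,\Y^j$, let $R_u$ be the $U_i\times U_j$ matrix with entries $[\Psi](u,v,v')$. For finite $u$, it differs from the matrix of the relation at $\lim y(u)$ only by zero or repeated rows and columns. The two matrices therefore have the same rank. The block diagonal map $R=\bigoplus_uR_u$ and its transpose are presentable: pull back, apply $M_\Psi$, and sum. Hence so is $\Theta=\mathrm{id}-\Pi(R^{\mathsf T}R)$. Its block $\Theta_u$ is a projection with trace $\rk\,R_u$.

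By (d), the tuple $(v-v')/\rho$ is decisive and singles out the diagonal of $U_j\times U_j$. Now pull back from $U$ to $U\times U_j\times U_j$, multiply by the indicator function of the diagonal, apply $\Theta\otimes\mathrm{id}$, restrict to the diagonal, and sum over $U_j$. The result is the operator $K_\Psi$ of multiplication by $\mathrm{tr}\,\Theta_u=\rk\,R_u$. The comparison of the ranks of $\Psi$ and $\Psi'$ has the operator $M_{\mathrm{fin}}\,\Pi(K_\Psi-K_{\Psi'})$. This completes the induction.

The number of constraints used is bounded in terms of $\omega$. For the sentence $\Phi$, the map $M_\Phi:\Q\to\Q$ is multiplication by its truth value. Let $\alpha_0$ be its input, and add the constraint that its output is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:reduction}]
Combine Propositions \ref{prop:main} and \ref{prop:realize}. Introducing a variable for each gate replaces $S$ by an isomorphic set defined by equations of degree at most two.
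\end{proof}

\begin{proof}[Proof of Theorem \ref{the:main}]
We show by induction that a language in $\mathbf{C}_\omega$ is defined on $\C^n$ by a rank formula of bounded depth, constructible in time polynomial in $n$. For $\omega=0$ this is the usual encoding of a computation by an existential formula \cite{BCSS}.

For the inductive step, pad all queries to one length. Use the same encoding to say that there is an accepting computation with some list of queries and answers. One universal block then says that every pair on this list is correct. A query concerns a set $B$ which, by induction, has a rank formula of bounded depth. The answer $\infty$ is checked by \eqref{eq:infinite}. For an answer $k$ in binary, let $B_k$ be the set of $0/1$ vectors which represent integers less than $k$. It has a small quantifier-free formula in the bits of $k$. The answer is correct if and only if $B$ is finite and
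\[
\rk_{\Y,\ZB}(\Y\in B\wedge\Y=\ZB)=\rk_{\Y,\ZB}(\Y\in B_k\wedge\Y=\ZB),
\]
where vectors are padded by zeros to a common length.

Now substitute the input for the free variables and apply Theorem \ref{the:reduction}. The map sending a system of equations of degree at most two to the Poincar\'e polynomial of its affine zero set belongs to $\#\mathbf{P}^\dagger_\C$, after placing coefficients and solutions in standard affine charts. One call to it decides the language.
\end{proof}

\subsection{The Euler characteristic}
We use integration of constructible functions with respect to $\chi$, and Verdier's specialization \cite{Ver}. For a variety $V$ and a constructible function $f$ on $\C\times V$, its specialization is the constructible function
\[
(\psi f)(v)=\int_{B_\eps(v)}f(s,\cdot)\,d\chi\qquad(0<|s|\ll\eps\ll1),
\]
where $B_\eps(v)$ is a closed ball. The operator $\psi$ is linear and local on $V$. It is unchanged by automorphisms of $\C\times V$ which preserve $s$ and fix $\{0\}\times V$ pointwise. It commutes with integration along the fibers of proper maps $V\to V'$ (see also \cite[Proposition 4.2.11]{Dimca}). If $V$ is an affine space, then $f$ and $\psi f$ have the same generic value.

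Consider the sentence
\begin{equation}\label{eq:hard}
(\forall x)(\exists y)\ \bigl(A_n(x)\ne0\ \vee\ (B_n(y)=0\wedge G_n(y)=x)\bigr).
\end{equation}
The next proof combines specialization with Minsky-Papert symmetrization and the pigeonhole solution of the Prouhet-Tarry-Escott problem.

\begin{lemma}\label{lem:fool}
Let $n\ge3$ and $k=2^n$. There are irreducible complex varieties $\cV_n^0,\cV_n^1$ of triples $\cO_n$, defined over $\Q$, with the following properties. The sentence \eqref{eq:hard} is generically false on $\cV_n^0$ and generically true on $\cV_n^1$. For every constructible function $\varphi$ on $\C^{4k}$, the constructible function
\[
I_\varphi(\cO_n)=\int_{\C^k}\varphi\bigl(y,\cO_n(y_1),\dots,\cO_n(y_k)\bigr)\,d\chi(y)
\]
has the same generic value on both varieties.
\end{lemma}

\begin{proof}
Let $\ell=k^3$. For $J\subset\{1,\dots,\ell\}^2$, let $\cV_J$ be the closure of the set of triples
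\[
A=\prod_{i\le\ell}(X-x_i),\qquad B=\prod_{i,j\le\ell}(X-p_{ij}),\qquad G,
\]
where the $p_{ij}$ are distinct, and $G$ is monic of degree $k^7$ with $G(p_{ij})=x_i$ for $(i,j)\in J$. This variety is irreducible and defined over $\Q$. The sentence \eqref{eq:hard} holds generically on it if and only if no row of $J$ is empty. Let $I(J)$ be the generic value of $I_\varphi$ on $\cV_J$. We claim that
\begin{equation}\label{eq:diff}
\sum_{J\subset K}(-1)^{|J|}I(J)=0\qquad\text{whenever }|K|>k.
\end{equation}

Fix generic $x_i$ and $p_{ij}$, and identify $(i,j)$ with $p_{ij}$. Let $V$ be the affine space of those $G$ which satisfy the conditions indexed by $K$. For $p\in K$, let $h_p$ be a generic multiple of $\prod_{p'\in K\setminus\{p\}}(X-p')$. Let $f_J(s,G,y)$ be the integrand of $I_\varphi$ for the triple
\[
\Bigl(A,\ B,\ G+s\sum_{p\in K\setminus J}h_p\Bigr),
\]
extended by zero to $\C\times V\times\PP_k$. The integral of $f_J$ over $\PP_k$ has generic value $I(J)$. Hence so does the integral of $\psi f_J$.

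Let $p\in K\setminus J$. For $y\in(\PP^1_\C\setminus\{p\})^k$, put
\[
h_{p,y}(X)=h_p(X)\prod_{l=1}^k\Bigl(1+\frac{X-p}{p-y_l}\Bigr).
\]
This polynomial depends regularly on $y$ and has degree less than $k^7$. It agrees with $h_p$ on $K$ and vanishes at every finite $y_l$. Therefore
\[
f_J(s,G,y)=f_{J\cup\{p\}}\bigl(s,\ G+s(h_p-h_{p,y}),\ y\bigr).
\]
The substitution on the right is an automorphism which preserves $s$ and is the identity for $s=0$. So $\psi f_J=\psi f_{J\cup\{p\}}$ wherever no $y_l$ equals $p$. Since $|K|>k$, every $y\in\PP_k$ avoids some $p\in K$. Thus $\sum_J(-1)^{|J|}\psi f_J=0$ pointwise. Integrating over $\PP_k$ gives \eqref{eq:diff}.

By \eqref{eq:diff}, $I(J)$ is a multilinear polynomial of degree at most $k$ in the indicator variables of $J$. It is invariant under permutations within rows and permutations of the rows. So it is a symmetric polynomial of degree at most $k$ in the row sizes. Hence it depends only on their power sums of exponents at most $k$.

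The power sums of exponents $0,\dots,k$ of the subsets of $\{0,\dots,\ell\}$ take at most $(\ell+2)^{(k+1)(k+2)/2}<2^{\ell+1}$ joint values. So two different subsets have the same power sums. Remove their common elements, and translate both so that the least remaining element is $0$. Pad both to length $\ell$ with ones. The resulting lists still have equal power sums, and exactly one contains $0$. Use them as row sizes to define $\cV_n^0$ and $\cV_n^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:euler}]
For the first assertion, allow circuits to have gates for the homogenization $\hat F$ of each oracle polynomial $F$. A machine evaluates $\hat F$ with one call, since $F$ is monic of known degree. Add the basic equations $w_k=\hat F(w_i,w_j)$, with basic forms
\[
W_k(W_i'W_j')^{\deg F}-W_k'\,\hat F(W_iW_j',W_jW_i').
\]
Only polynomially bounded oracle indices occur. So the degree bounds $3$ and $4$ above are replaced by a number $\Delta$ with polynomially many bits, and we take $d_j=1+\Delta j\,m!$. All costs and circuit sizes depend polynomially on $\log\Delta$. Denominators can be cleared through the new gates by homogeneity. The proofs now apply as written. They produce a set $S$ defined by small circuits with oracle gates, so membership in $S$ is decidable in polynomial time relative to $\cO$.

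For the second assertion, choose points $\cO_n^\beta\in\cV_n^\beta$, for $n\ge3$ and $\beta\in\{0,1\}$, generic and mutually independent over $\Q$. Each sequence of bits $b=(b_n)$ gives an oracle $\cO^b=(\cO_n^{b_n})$. By \eqref{eq:hard}, the language $L_b=\bigcup_{b_n=1}\C^n$ is in $\mathbf{\Pi}_{\C,2}$ relative to $\cO^b$.

Suppose that every $L_b$ is decided in polynomial time with an Euler oracle, relative to $\cO^b$. By an algorithm we mean the deciding machine together with the membership test defining its Euler oracle, both equipped with polynomial clocks. Field automorphisms of $\C$ preserve $\chi$. So we may move the constants of each algorithm into one fixed countable algebraically closed field, of infinite transcendence degree over the field generated by all the $\cO_n^\beta$. Only countably many algorithms remain, and one of them works for infinitely many $b$. In particular, it works for pairs $b,b'$ whose first difference is at an arbitrarily large index $n$.

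This algorithm has finitely many constants. Hence, for all large $n'$, both points $\cO_{n'}^\beta$ remain generic over the field $\mathbb{K}_{n'}$ generated by those constants and by the triples with other indices. Run the algorithm on $0\in\C^n$, with $n$ large. We claim that changing a single bit $b_{n'}$ with $n'\ge n$ changes neither the answers of the Euler oracle nor the output.

Suppose the answers agree up to some query. The main computation and one membership test together evaluate $\cO_{n'}$ at fewer than $2^{n'}$ points. Record these points as additional coordinates $y$, padded by zeros. This replaces the queried set by the graph of a constructible map on it, and so preserves $\chi$. With the earlier answers fixed, the graph is defined over $\mathbb{K}_{n'}$ by a constructible condition on the original coordinates, the $y_l$ and the values $\cO_{n'}(y_l)$. Integrating out the original coordinates shows that the next answer is $I_\varphi(\cO_{n'})$, for a function $\varphi$ defined over $\mathbb{K}_{n'}$. By Lemma \ref{lem:fool}, this answer is the same for both values of the bit. The same argument applies to the final output, and the claim follows.

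Only finitely many indices can be accessed on this input. Changing their bits one at a time shows that the algorithm gives the same output for $b$ and $b'$. This contradicts $b_n\ne b_n'$.
\end{proof}

\section{Future Directions}\label{sec:future}
\begin{enumerate}
\item Decide whether $\mathbf{PH}_\C\subset\mathbf{P}_\C^{\#\mathbf{P}_\C}$. Basu's intermediate question, with the virtual Poincar\'e polynomial as the oracle, also remains open. Theorem \ref{the:euler} does not cover it.
\item We have not proved that degree two is optimal in Theorem \ref{the:reduction}. Can $b_2$ be replaced by $b_1$ or $b_0$? Can $S$ be taken to be projective?
\item Nested counting reduces to one Poincar\'e query. Do nested Poincar\'e queries also reduce to one?
\end{enumerate}

\end{document}
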